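\documentclass[a4paper]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{indentfirst}

\newtheorem*{mainthm}{Main Theorem}
\newtheorem{lem}{Lemma}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\arsinh}{\operatorname{arsinh}}

\begin{document}

\title{\textbf{The Exact Range of the Murphy-Cohen Bound for Elastic,
Inelastic and Relativistic Hard Balls on a Line}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\textbf{Abstract}} {\small\ We determine all masses for
which the maximum number of collisions of $n+1$ particles on a line is
$\frac{n(n+1)}2$. For Newtonian particles we allow arbitrary positive
coefficients of restitution, which may change from one collision to
the next. We show that for all other masses the maximum is larger by
at least $n-1$, and that this gap is optimal. For relativistic elastic
particles we prove that the maximum is $\frac{n(n+1)}2$ if and only if
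the rest masses form a log-concave sequence.}

\section{Introduction}

Let $n+1$ hard balls of positive masses $m_0,\ldots,m_n$, listed from
left to right, move on a line with constant velocities between
collisions. We treat the balls as points. By a \emph{history} we mean a
motion on a compact time interval with finitely many collisions, all of
them binary, and with no contact at the two ends of the interval.
Simultaneous collisions of disjoint pairs are allowed and are counted
separately. We write $N$ for the supremum of the number of collisions
over all histories.

For elastic collisions the finiteness of $N$ goes back to Gal'perin
\cite{Gal78} and Sinai \cite{Sin78}, and Burago, Ferleger and Kononenko
\cite{BFK98} proved it in all dimensions. Exact values are rare. Murphy
and Cohen \cite{MC00} proved that $N\geqslant\frac{n(n+1)}2$ and
conjectured equality for concave sequences of masses. Chen
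\cite{Chen07} proved equality for all log-concave sequences. As he
records in \cite{Chen06}, his argument needs only that none of the
numbers
$$
\kappa_i=\frac{4m_{i-1}m_{i+1}}{(m_{i-1}+m_i)(m_i+m_{i+1})},
\qquad i=1,\ldots,n-1,
$$
exceed $1$. He returned to the quadratic bound in \cite{Chen09}, a
paper known to us only through the account in \cite{KS11}. In the other
direction, Knauf and Stepan \cite{KS11} obtained $\binom{n+2}3$
collisions for certain nearly equal masses with all $\kappa_i>1$. If
the collisions are inelastic, then even three equal balls may collide
infinitely often, see McNamara and Young \cite{MY92}.

We look for conditions that are both necessary and sufficient, and we
do so in two models. In the \emph{Newtonian model} we are given
nonempty compact sets $E_1,\ldots,E_n\subset(0,\infty)$. A collision of
balls $i-1$ and $i$ conserves momentum and multiplies their relative
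velocity by $-r$, where the coefficient of restitution $r\in E_i$ may
be chosen anew at every collision. The elastic case is
$E_1=\cdots=E_n=\{1\}$. In the \emph{relativistic model} the $m_i$ are
rest masses, and a collision conserves the rest masses and the
relativistic energy and momentum. No bound is imposed on the energy.

\begin{mainthm}
{\rm(a)} In the Newtonian model, $N=\frac{n(n+1)}2$ if and only if
\begin{equation}\label{newton}
(1+r)(1+r')\,\kappa_i\leqslant4\min(r,r')
\end{equation}
for all $i=1,\ldots,n-1$, $r\in E_i$ and $r'\in E_{i+1}$. Otherwise
$N\geqslant\frac{n(n+1)}2+n-1$.

{\rm(b)} The last bound is attained for every $n\geqslant2$. Namely, put
$\kappa_n=0$. If the collisions are Newtonian and elastic, and if
$\kappa_1>1$, $\kappa_1+\kappa_2\leqslant2$ and $\kappa_i\leqslant1$
for $i\geqslant3$, then $N=\frac{n(n+1)}2+n-1$.

{\rm(c)} In the relativistic model, $N=\frac{n(n+1)}2$ if and only if
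\begin{equation}\label{logconcave}
m_i^2\geqslant m_{i-1}m_{i+1}
\end{equation}
for all $i=1,\ldots,n-1$. Otherwise $N>\frac{n(n+1)}2$.
\end{mainthm}

\noindent{\it Remark.} Comparison with the case $n=2$ shows that (a) and
(c) express one principle: \emph{the maximum is $\frac{n(n+1)}2$
exactly when no three consecutive balls, left to themselves, can collide
four times.} For elastic balls (\ref{newton}) reads
$\kappa_i\leqslant1$, and its sufficiency is then Chen's result. For a
single coefficient $r\leqslant1$ and masses $m_i=\mu^i$ with
$0<\mu\leqslant1$, it reads $\mu\leqslant r$. Such a chain never
undergoes inelastic collapse, however long it is. Part (c) shows that
log-concavity, which is not necessary in Newtonian mechanics, is the
exact condition in special relativity. For instance, elastic balls of
masses $1,2,5$ can collide four times in the relativistic model but
only three times in the Newtonian one. The hypotheses of (b) hold in a
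neighborhood of the masses $1,1,2,1,\frac12,\frac14,\ldots$, for which
$(\kappa_1,\kappa_2,\ldots)=(\frac43,\frac49,\frac89,\frac89,\ldots)$.
We do not determine $N$ for all the remaining masses.

From \cite{Chen07} we take the idea of treating the relative velocities
as a numbers game (cf.\ Chapter 4 of \cite{BB05}) and of counting the
inversions of a potential. The potential used there is linear, and it
is tied to the representation of collisions by orthogonal reflections.
We replace it by a nonlinear one. Roughly speaking, its $j$-th term is
the velocity of ball $j$ carried to the left end of the system by
fictitious collisions with balls $j-1,\ldots,0$. For the lower bounds we
add very fast balls one at a time, as is done in \cite{KS11}.

\section{Proof of the Main Theorem}

Let $v_i$ be the velocity of ball $i$. In the Newtonian model put
$p_i=v_i-v_{i-1}$ for $i=1,\ldots,n$. In the relativistic model take
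the speed of light to be $1$, define the rapidities $\eta_i$ by
$v_i=\tanh\eta_i$, and put $p_i=\eta_i-\eta_{i-1}$. A collision of balls
$l-1$ and $l$ will be called a \emph{firing} of $l$. It requires
$p_l=-x$ with $x>0$, and it acts by
\begin{equation}\label{move}
(p_{l-1},\,-x,\,p_{l+1})\longmapsto(p_{l-1}-a,\ y,\ p_{l+1}-b),
\qquad a,b,y>0.
\end{equation}
Here $a$ is the velocity, or rapidity, lost by ball $l-1$, and $b$ is
that gained by ball $l$. The other $p_j$ do not change, and entries
with index $0$ or $n+1$ are to be omitted. Simultaneous collisions may
be performed one after another in any order.

\subsection*{A nonlinear potential}

Let $G_1,\ldots,G_n$ be increasing homeomorphisms of $\mathbb R$ fixing
$0$. Define the potential $\mathbf q=(q_0,\ldots,q_n)$ by
$$
q_0=0,\qquad q_j=G_1\bigl(p_1+G_2(p_2+\cdots+G_j(p_j)\cdots)\bigr).
$$
Let $\inv(\mathbf q)$ be the number of its inversions, that is, of
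pairs $i<j$ with $q_i>q_j$.

\begin{lem}\label{potential}
Suppose that every firing {\rm(\ref{move})} satisfies
\begin{equation}\label{A}
G_l(y)\geqslant a,\qquad G_l(-x)\leqslant-a,
\end{equation}
and, if $l<n$, also
\begin{gather}
G_{l+1}(b)\leqslant x,\qquad G_{l+1}(-b)\geqslant-y,\label{B}\\
G_l\bigl(y+G_{l+1}(z-b)\bigr)\geqslant a+G_l\bigl(-x+G_{l+1}(z)\bigr)
\quad\text{for all }z\in\mathbb R.\label{C}
\end{gather}
Then every firing lowers $\inv(\mathbf q)$ by at least $1$. In
particular, $N\leqslant\frac{n(n+1)}2$.
\end{lem}

\begin{proof}
For $0\leqslant i<j\leqslant n$ define $R_{i,j}$ by
$$
R_{j-1,j}=p_j,\qquad R_{i,j}=p_{i+1}+G_{i+2}(R_{i+1,j})\quad(i<j-1).
$$
The numbers $q_i$ and $q_j$ are the values of one strictly increasing
function at $0$ and at $R_{i,j}$. So $(i,j)$ is an inversion exactly
when $R_{i,j}<0$.

Consider a firing of $l$, and mark the new values with a prime. The
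pair $(l-1,l)$ is an inversion before the firing and not after it. The
transposition $\tau$ of $l-1$ and $l$ permutes the other pairs $i<j$.
It therefore suffices to prove, for these pairs, that
$$
R_{i,j}\geqslant0\quad\Longrightarrow\quad
R'_{\tau(i),\tau(j)}\geqslant0.
$$
If $j\leqslant l-2$ or $i\geqslant l+1$, the two numbers are equal.

Let $i\in\{l-1,l\}$ and $j>l$. With $z=R_{l,j}$ we have
\begin{equation}\label{R}
\begin{gathered}
R'_{l,j}=z-b,\qquad R_{l-1,j}=-x+G_{l+1}(z),\\
R'_{l-1,j}=y+G_{l+1}(z-b).
\end{gathered}
\end{equation}
If $R_{l-1,j}\geqslant0$, the first inequality in (\ref{B}) gives
$z\geqslant b$, so $R'_{l,j}\geqslant0$. If $R_{l,j}\geqslant0$, the
second gives $R'_{l-1,j}\geqslant y+G_{l+1}(-b)\geqslant0$.

Finally let $i\leqslant l-2$ and $j\geqslant l-1$. Then $R_{i,j}$ is an
increasing function of $R_{l-2,j}$. This function does not depend on
$j$ and is not changed by the firing. So it is enough to check that
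$R'_{l-2,\tau(j)}\geqslant R_{l-2,j}$. For $j=l-1$ and $j=l$ this reads
$$
p_{l-1}-a+G_l(y)\geqslant p_{l-1}\quad\text{and}\quad
p_{l-1}-a\geqslant p_{l-1}+G_l(-x)
$$
respectively, which is (\ref{A}). For $j>l$ it is (\ref{C}), by
(\ref{R}).
\end{proof}

\subsection*{The upper bound in the Newtonian model}

Put $\lambda_l=m_l/(m_{l-1}+m_l)$, so that
$\kappa_l=4(1-\lambda_l)\lambda_{l+1}$ for $l<n$. A firing of $l$ with
coefficient $r$ has
\begin{equation}\label{law}
a=(1+r)\lambda_lx,\qquad b=(1+r)(1-\lambda_l)x,\qquad y=rx.
\end{equation}
Assume (\ref{newton}). Let $r_l^-=\min E_l$ and $r_l^+=\max E_l$, and
choose
$$
G_l(w)=
\begin{cases}
(1+1/r_l^-)\lambda_lw,&w\geqslant0,\\
(1+r_l^+)\lambda_lw,&w\leqslant0.
\end{cases}
$$
Then (\ref{A}) follows from $r_l^-\leqslant r\leqslant r_l^+$. For
$l<n$, condition (\ref{newton}) gives
\begin{align*}
G_{l+1}(b)&=\frac{(1+r)(1+r_{l+1}^-)\kappa_l}{4r_{l+1}^-}\,x\leqslant x,\\
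-G_{l+1}(-b)&=\frac{(1+r)(1+r_{l+1}^+)\kappa_l}4\,x\leqslant rx=y,
\end{align*}
which is (\ref{B}).

We deduce (\ref{C}) from (\ref{A}), (\ref{B}) and the linearity of the
$G_j$ on each half-line. Write $w=G_{l+1}(z)$ and $w'=G_{l+1}(z-b)$. If
$z\leqslant0$, then $w\leqslant0$ and $w'\geqslant w-y$, so
$$
G_l(y+w')\geqslant G_l(w)\geqslant a+G_l(w-x).
$$
If $z\geqslant b$, then $w'\geqslant0$ and $w'\geqslant w-x$, so
$$
G_l(y+w')\geqslant a+G_l(w')\geqslant a+G_l(w-x).
$$
If $z=\theta b$ with $0<\theta<1$, then $y+w'\geqslant\theta y$ and
$w-x\leqslant-(1-\theta)x$, so
$$
G_l(y+w')\geqslant\theta a\geqslant a+G_l(w-x).
$$
Lemma \ref{potential} now gives $N\leqslant\frac{n(n+1)}2$.

\subsection*{The upper bound in the relativistic model}

Put $L_l=m_{l-1}/m_l$, so that (\ref{logconcave}) means
$L_1\leqslant\cdots\leqslant L_n$. Consider a firing of $l$, and write
$L=L_l$, $u=e^{\eta_{l-1}}$ and $v=e^{\eta_l}$. Thus $u/v=e^x$.
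Conservation of energy and momentum amounts to conservation of $Lu+v$
and $L/u+1/v$. Solving these two equations (cf.\ \cite{Kou17}), we find
the values after the collision:
$$
u'=\varphi(u,v),\quad v'=\frac uv\,u',\qquad\text{where}\quad
\varphi(u,v)=\frac{v(Lu+v)}{u+Lv}.
$$
We have $\varphi(u,ue^w)=ue^{g_L(w)}$, where
$$
g_L(w)=w+\log\frac{L+e^w}{1+Le^w}.
$$
The function $g_L$ is odd, $0<g_L'<2$, and $g_L(w)=w-\log L+o(1)$ as
$w\to+\infty$. In the notation of (\ref{move}),
\begin{equation}\label{rellaw}
a=g_L(x),\qquad b=2x-g_L(x),\qquad y=x.
\end{equation}

Kouloukas \cite{Kou17} showed that these collisions satisfy the
Yang--Baxter equation, which concerns particles that pass through one
another. Our balls keep their order, and for them we prove a one-sided
substitute.

\begin{lem}\label{braid}
Let $M\geqslant L>0$ and $x>0$, and let $a,b$ be given by
{\rm(\ref{rellaw})}. Then for all real $z$,
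\begin{equation}\label{key}
g_L\bigl(x+g_M(z-b)\bigr)\geqslant a+g_L\bigl(-x+g_M(z)\bigr).
\end{equation}
\end{lem}

\begin{proof}
We first reduce to the case $M=L$. In the frame where the total momentum
of two colliding balls vanishes, each of them reverses its rapidity. The
incoming rapidities in this frame are therefore $a/2$ and $-b/2$, and
$L\sinh(a/2)=\sinh(b/2)$. Since $x=(a+b)/2$, the inverse function $h_L$
of $g_L$ satisfies
$$
h_L(w)=\frac w2+\arsinh\Bigl(L\sinh\frac w2\Bigr),\qquad
h_L'(w)=\frac12+\frac{\cosh(w/2)}{2\sqrt{L^{-2}+\sinh^2(w/2)}}.
$$
Hence $h_M'\geqslant h_L'$. Given $z$, put $w=g_M(z)$,
$\tilde z=h_L(w)$ and $\tilde w=g_L(\tilde z-b)<w$. Then
$$
z-h_M(\tilde w)=h_M(w)-h_M(\tilde w)\geqslant h_L(w)-h_L(\tilde w)=b.
$$
So $g_M(z-b)\geqslant g_L(\tilde z-b)$, while $g_M(z)=g_L(\tilde z)$.
Thus (\ref{key}) for $(M,z)$ follows from (\ref{key}) for
$(L,\tilde z)$.

Now let $M=L$. Take $u,v,u',v'$ as above and put $t=ve^z$. Since
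$u'=ue^{-a}$ and $v'=ve^b=u'e^x$, inequality (\ref{key}) is equivalent
to
\begin{equation}\label{phi}
\varphi\bigl(u',\varphi(v',t)\bigr)\geqslant
\varphi\bigl(u,\varphi(v,t)\bigr).
\end{equation}
Both sides are homogeneous of degree one in $(u,v,t)$, so we may assume
$t=1/L$. Put $K=L^2$ and $\nu=K-1$. From
$$
\varphi(u,w)=\frac wL+\frac{\nu uw}{L(u+Lw)},\qquad
\varphi\Bigl(v,\frac1L\Bigr)=\frac{1+Kv}{K(1+v)}
$$
we obtain
$$
L^3\varphi\bigl(u,\varphi(v,1/L)\bigr)=1+\nu H,\qquad
H=\frac v{1+v}+\frac{Lu(1+Kv)}{1+Lu+Kv+Luv}.
$$
We have to show that the collision does not decrease $\nu H$.

The numbers
$$
S=Lu+v,\qquad\gamma=(L/u+1/v)^{-1},\qquad\sigma=(1+\gamma)S
$$
are conserved. We have $Lu=S-v$ and $Luv=\gamma(S+\nu v)$, and likewise
for $u',v'$. Hence the values of $H$ before and after the collision are
$H(v)$ and $H(v')$, where
$$
H(\xi)=\frac\xi{1+\xi}+\frac{(1+K\gamma)S+(K\nu\gamma-1)\xi}{W(\xi)},
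\qquad W(\xi)=1+\sigma+(1+\gamma)\nu\xi,
$$
and $W(v),W(v')>0$. Moreover, $v<v'$ are the two roots of
$\xi(S-\xi)=\gamma(S+\nu\xi)$. So $v+v'=S-\nu\gamma$ and
$vv'=\gamma S$, which gives
\begin{align*}
(1+v)(1+v')&=1+\sigma-\nu\gamma,\\
W(v)W(v')&=(1+\sigma)(1+K\sigma)-\nu^2\gamma(1+\gamma).
\end{align*}
Taking the difference quotients of the two fractional linear functions
that make up $H$, we get
\begin{align*}
\frac{H(v')-H(v)}{v'-v}
&=\frac1{(1+v)(1+v')}-\frac{1+K\sigma-K\nu\gamma}{W(v)W(v')}\\
&=\frac{\nu\gamma\,\bigl(2+2K\sigma-(K^2-1)\gamma\bigr)}
{(1+v)(1+v')W(v)W(v')}.
\end{align*}
Since $\gamma<u/L<S/K$, we have $K^2\gamma<K\sigma$, and the last factor
of the numerator is positive. Therefore $\nu\bigl(H(v')-H(v)\bigr)$ is a
positive multiple of $\nu^2$. This proves (\ref{phi}).
\end{proof}

Assume (\ref{logconcave}) and choose $G_l=g_{L_l}$. Both inequalities
in (\ref{A}) are equalities, and (\ref{C}) is Lemma \ref{braid}. For
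$z=0$ it gives $G_{l+1}(-b)\geqslant-x$, and (\ref{B}) follows because
$y=x$ and $G_{l+1}$ is odd. Lemma \ref{potential} gives
$N\leqslant\frac{n(n+1)}2$.

\subsection*{The lower bounds}

In the Newtonian model we fix one coefficient $r_l\in E_l$ for each
$l$, which cannot increase $N$. If (\ref{newton}) fails for some $i$, we
choose $r_i$ and $r_{i+1}$ so that it fails for them. In both models the
motion is now deterministic. The quantities in (\ref{move}) are
increasing functions $a_l(x)$, $b_l(x)$, $y_l(x)$, which tend to
infinity with $x$.

We shall use the following facts to avoid multiple collisions. Given a
history on $[0,T]$, all nearby initial states yield histories with the
same number of collisions, and the map to the state at time $T$ is a
local diffeomorphism. Indeed, the collisions are transversal, they change
the velocities by diffeomorphisms, and simultaneous ones involve
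disjoint pairs. Suppose that $N<\infty$, and call an initial state
\emph{regular} if its motion never reaches a multiple collision. The
states from which free flight brings three balls to one point form a
null set. A motion that is not regular lies in this set at some rational
time. Hence almost every state is regular. A regular motion continues
forever, so all $p_j$ are nonnegative after its last collision.

Let $N_s$ be the maximum for the system of balls $0,\ldots,s$ alone. We
claim that
\begin{equation}\label{step}
N_s\geqslant N_{s-1}+s.
\end{equation}
We may assume $N_s<\infty$. Then also $N_{s-1}<\infty$, because ball $s$
can be placed far away. Take a history of balls $0,\ldots,s-1$ on
$[0,T]$ with $N_{s-1}$ collisions. After a small perturbation it is
regular and no $p_j(T)$ vanishes. By maximality it has no later
collision. So for some $C$,
\begin{equation}\label{bounds}
0<p_j(T)<C,\qquad j=1,\ldots,s-1.
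\end{equation}
Given $V>0$, add ball $s$ with $p_s(T)<-V$, so far to the right that it
meets no ball up to time $T$. Perturb the initial state of the enlarged
system to a regular one, keeping this inequality, the inequalities
(\ref{bounds}) and the $N_{s-1}$ collisions.

Consider the motion after time $T$. By (\ref{move}), a negative $p_j$
stays negative until $j$ fires, so $j$ must fire. Denote by $x_j$ the
value of $x$ at the first firing of $j$ after time $T$. Then $x_s>V$.
For $j<s$, (\ref{bounds}) shows that none of $1,\ldots,j$ fires before
the first firing of $j+1$. Just after that firing,
$p_j<C-a_{j+1}(x_{j+1})$. By descending induction, for large $V$ all of
$s,s-1,\ldots,1$ fire,
$$
x_j>a_{j+1}(x_{j+1})-C\qquad(j<s),
$$
and every $x_j$ tends to infinity with $V$. This proves (\ref{step}).
Summing over $s$, we obtain $N\geqslant\frac{n(n+1)}2$ in both models.

Now let $1\leqslant i<s$. If $i+1$ fires only once after time $T$, then
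the final value of $p_{i+1}$ is at most $\Delta(x_{i+1})$, where
$$
\Delta(x)=y_{i+1}(x)-b_i\bigl(a_{i+1}(x)-C\bigr).
$$
That final value is nonnegative. Consequently, if $\Delta(x)<0$ for all
large $x$, then
\begin{equation}\label{extra}
N_s\geqslant N_{s-1}+s+1.
\end{equation}

In the Newtonian model put $k=(1+r_i)(1+r_{i+1})\kappa_i/4$, and suppose
that (\ref{newton}) fails at $i$, that is, $k>\min(r_i,r_{i+1})$. By
(\ref{law}),
$$
\Delta(x)=(r_{i+1}-k)x+\text{const}.
$$
So (\ref{extra}) holds if $k>r_{i+1}$. If $k>r_i$, reverse time. This
replaces every $r_l$ by $1/r_l$ and leaves $N_{s-1}$ and $N_s$
unchanged. It replaces $k$ by $k/(r_ir_{i+1})>1/r_{i+1}$, so
(\ref{extra}) holds again. The argument applies to any block of
consecutive balls containing $i-1,i,i+1$. By reflection of the line, the
added ball may be at either end of the block. Start with balls $i-1$ and
$i$, add ball $i+1$, and then add the other balls one by one. This gives
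$$
N\geqslant1+\sum_{s=2}^n(s+1)=\frac{n(n+1)}2+n-1,
$$
and part (a) is proved.

In the relativistic model suppose that (\ref{logconcave}) fails for
three consecutive balls. Consider them alone and number them $0,1,2$, so
that $L_2<L_1$. Take $s=2$ and $i=1$. By (\ref{rellaw}),
$$
\Delta(x)\longrightarrow C+\log(L_2/L_1)\qquad(x\to\infty).
$$
Balls $0$ and $1$ can collide with an arbitrarily small relative
rapidity, so we may take $C<\log(L_1/L_2)$ in (\ref{bounds}). By
(\ref{extra}), the three balls can collide four times. Adding the other
balls with the help of (\ref{step}) and its mirror image, we obtain
$N\geqslant\frac{n(n+1)}2+1$. Part (c) is proved.

\subsection*{Optimality of the gap}

Assume the hypotheses of (b). In view of (a), only the upper bound
remains to be shown. Put $P_l=c_lp_l$, where $c_1=1$ and
$c_l=2\lambda_lc_{l-1}$. By (\ref{law}) with $r=1$, a firing of $l$ now
reads
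$$
(P_{l-1},\,-X,\,P_{l+1})\longmapsto
(P_{l-1}-X,\ X,\ P_{l+1}-\kappa_lX),\qquad X>0.
$$
We count the firings of $1$ and the other firings separately.

Let $Q_j=P_1+\cdots+P_j$ for $j=1,\ldots,n$. A firing of $l\geqslant2$
exchanges $Q_{l-1}$ and $Q_l$, and adds $(1-\kappa_l)X\geqslant0$ to
every later term. A firing of $1$ changes $Q_1$ from $-X$ to $X$, and
adds $(2-\kappa_1)X\geqslant0$ to every other term. So the number of
negative $Q_j$ never increases, and it drops at each firing of $1$.
Hence $1$ fires at most $n$ times.

Next let $\mathbf z=(z_0,\ldots,z_n)$ be the sequence, defined up to a
common additive constant, whose successive differences are
$D=\kappa_1P_1$ and $P_2,\ldots,P_n$. Let $F$ be the number of its
inversions other than $(0,1)$. Thus $F=\inv(\mathbf z)-1$ if $D<0$, and
$F=\inv(\mathbf z)$ otherwise.

A firing of $1$ exchanges $z_0$ and $z_1$, and leaves $F$ unchanged. A
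firing of $l\geqslant3$ exchanges the terms $z_{l-1}>z_l$ and adds
$(1-\kappa_l)X\geqslant0$ to all later terms. It does not change $D$, so
it lowers $F$.

A firing of $2$ can be performed in two steps. The first exchanges
$z_1>z_2$ and lowers $\inv(\mathbf z)$ by $1$. After it we have
$z_1-z_0=D-X$ and $z_2-z_0=D$. The second adds $(\kappa_1-1)X$ to $z_0$
and $(1-\kappa_2)X$ to every $z_j$ with $j\geqslant3$. Since
$1-\kappa_2\geqslant\kappa_1-1>0$, the only inversions that this step
can create are
$$
(0,1),\ \text{if }X\leqslant D<\kappa_1X,\qquad\text{and}\qquad
(0,2),\ \text{if }0\leqslant D<(\kappa_1-1)X.
$$
These cases exclude each other, because $\kappa_1\leqslant2$. The new
value of $D$ is $D'=D-\kappa_1X$. In either case $\inv(\mathbf z)$ has
not increased and $D\geqslant0>D'$, so $F$ drops. If neither case
occurs, then $\inv(\mathbf z)$ drops and $D'<D$, so $F$ drops as well.

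As $0\leqslant F\leqslant\frac{n(n+1)}2-1$, the indices $2,\ldots,n$
fire at most $\frac{n(n+1)}2-1$ times in all. Together with the firings
of $1$ this gives $N\leqslant\frac{n(n+1)}2+n-1$, which proves (b) and
completes the proof of the main theorem.\qed

\end{document}
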